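\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{context}[theorem]{Context}

\newcommand{\Prob}{{\rm Prob}}
\newcommand{\Ex}{{\mathbb E}}
\newcommand{\cl}{{\rm cl}}
\newcommand{\cp}{{\rm cp}}
\newcommand{\sy}[1]{{\mathsf{#1}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Logarithmic delays and sharp thresholds]
{Logarithmic delays and sharp thresholds\\ in graph bootstrap percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
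The threshold $p_c$ for $H$-bootstrap percolation on $G_{n,p}$ is known to be
$n^{-1/\rho+o(1)}$, where $\rho=\rho(H)$ is an infimum of densities. Kolesnik,
Makai, Nenadov, P\'erez-Gim\'enez, Pra\l at and Zhukovskii asked whether
$p_c=O(n^{-1/\rho})$ whenever $\rho>1$, and whether the threshold is sharp
exactly when the infimum is not attained. Both answers are negative. For
$\rho=a/b>1$ in lowest terms we prove $p_c\le n^{-1/\rho}(\log n)^{1/a+o(1)}$,
and we construct connected graphs for which equality holds. Both implications
of the proposed criterion for sharpness fail, and sharpness is undecidable.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

\subsection{The Question}\

Fix a graph $H$ with at least two edges. Starting from a graph $G$, we
repeatedly \emph{activate} (that is, add) a missing edge which completes a new
copy of $H$. The final graph is $\langle G\rangle_H$, and $G$ \emph{percolates}
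if this graph is complete. Let $p_\tau$ be the value of $p$ at which the random
graph $G_{n,p}$ percolates with probability $\tau$, and let
$p_c=p_c(n,H)=p_{1/2}$. The threshold is \emph{sharp} if
$p_{1-\tau}-p_\tau=o(p_c)$ for every fixed $\tau\in(0,\frac12)$, and
\emph{coarse} otherwise.

A \emph{witness} is a pair $(e^*,W)$, where $W$ is a finite graph and $e^*$ is
an edge of $\langle W\rangle_H$ which is not in $W$. Its \emph{density} is the
maximum of $e(W[X])/(|X|-2)$ over the vertex sets $X\supsetneq e^*$. Let
$\rho=\rho(H)$ be the infimum of the densities of all witnesses. Kolesnik,
Makai, Nenadov, P\'erez-Gim\'enez, Pra\l at and Zhukovskii \cite{K+} proved
that $p_c=n^{-1/\rho+o(1)}$. Their Questions 7 and 8 are:
\begin{enumerate}
\item[(Q1)] Is $p_c=O(n^{-1/\rho})$ for every $H$ with $\rho>1$?
\item[(Q2)] Is the threshold sharp if and only if no witness has density $\rho$?
\end{enumerate}
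The second is a proposed solution to the problem of Balogh, Bollob\'as and
Morris \cite[Problem 2]{BBM}, who asked which graphs $H$ have a sharp threshold.

We settle both questions by proving the following (see \ref{a6}, \ref{c4},
\ref{c8}).
\begin{enumerate}
\item[$\boxplus_1$] Let $\rho=\rho(H)>1$. If $\rho=a/b$ in lowest terms, then
\[ p_c\le n^{-1/\rho}(\log n)^{1/a+o(1)}. \]
If $\rho$ is irrational, then $p_c\le n^{-1/\rho}(\log n)^{o(1)}$.
\item[$\boxplus_2$] There is a connected $H$, with $\rho=a/b>1$ in lowest terms,
such that
\[ p_c=\Theta\Big(n^{-1/\rho}\Big(\frac{\log n}{\log\log n}\Big)^{1/a}\Big). \]
\item[$\boxplus_3$] Each of the two implications in (Q2) fails for some connected
$H$. Moreover, no algorithm decides whether a given connected graph has a sharp
threshold.
\end{enumerate}
So the bound in (Q1) can fail by a power of $\log n$, and the exponent in
$\boxplus_1$ cannot be lowered in general.

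Here is an informal account of the proof of $\boxplus_2$. The idea comes from
Shelah's proof \cite{Sh} that fixed point logic has no 0-1 law on sparse random
graphs. One explores the graph in layers, mixing an expanding relation with a
contracting one, so that the layers stay small and non-empty for a long time. An
inductive definition with a bounded number of variables can then follow the
layers and use them for counting.

Bootstrap percolation is an inductive definition too. We arrange that the powers
of $n$ in the two relations cancel exactly. Each layer then exceeds the previous
one by a bounded power of $\mu\approx n^bp^a$. Percolation is triggered when a
layer has polynomial size, which takes about $\log n/\log\mu$ steps. While the
layers are small they form a forest, so the induction can keep track of the path
leading to each element. We use this to make each step spend a \emph{different}
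token, from a supply of about $\mu$ tokens. Thus percolation needs $\mu\log\mu$
to be at least of order $\log n$.

To turn this into a graph $H$ we must overcome two obstacles. The process can run
a rule backwards, since any edge of $H$ may be the missing one. Also, $H$ minus
an edge has to occur in $G_{n,p}$, so the premises of every rule sometimes occur
by accident. We deal with both in \S2. In \S3 we write down the inductive
definitions for $\boxplus_2$ and $\boxplus_3$. The proof of $\boxplus_1$, in
\S1, is independent of these sections. Its main point is that a repeated neutral
piece, such as a token, must have at least $a$ edges.

\subsection{History}\

The process is due to Bollob\'as \cite{Bo}. Its random version was introduced in
\cite{BBM}, where $p_c(n,K_r)$ was found up to polylogarithmic factors. Bartha
and Kolesnik \cite{BK} proved the bound in (Q1) for the graphs they call strictly
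balanced. Cliques have sharp thresholds (see \cite{BBM} for $K_4$ and \cite{BKKP}
for larger ones), while graphs with a leaf have coarse ones (see \cite{K+}). This
was the evidence for (Q2).

For general $H$ with $\rho>1$ the best previous upper bound is
\[ p_c=O\big(n^{-1/\rho}(\log n)^{2/\rho+2/a}\big), \]
where $a$ may be taken arbitrarily large if $\rho$ is irrational \cite{K+}. So
$\boxplus_1$ lowers the exponent from $(2b+2)/a$ to $1/a+o(1)$ in the rational
case, and from $2/\rho+o(1)$ to $o(1)$ in the irrational case. The authors of
\cite{K+} knew no example with $\rho>1$ and $p_c\gg n^{-1/\rho}$.

Besides the idea from \cite{Sh}, we borrow the following. Embedding a very large
witness one small piece at a time is the method of \cite{K+}. We implement it
with the closure operation familiar from 0-1 laws \cite{ShSp,BS}. For extensions
of fixed size, factors like $(\log n)^{1/a}$ appear in Spencer \cite{Sp}.
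Orienting a sparse graph with small out-degrees goes back to Hakimi \cite{Ha},
and protecting a bit by a bundle of wires goes back to von Neumann \cite{vN}. The
relation $\sy{In}$ in \ref{c6} imitates the growth from a rare nucleus which
occurs for $H=K_4$ in \cite{BBM}.

\subsection{Preliminaries}\

\begin{notation}\label{z1}
1) ``Whp'' means with probability tending to $1$. We write $h=|V(H)|$.

\noindent
2) For a set $X$ of vertices in a graph, $e(X)$ is the number of edges inside
$X$, and $\delta_\sigma(X)=\sigma|X|-e(X)$. This function is submodular. More
exactly,
\[ \delta_\sigma(X)+\delta_\sigma(X')-\delta_\sigma(X\cup X')-\delta_\sigma(X\cap X') \]
is the number of edges between $X\setminus X'$ and $X'\setminus X$.

\noindent
3) Embeddings and copies of graphs are injective, but need not be induced.
\end{notation}

\begin{fact}\label{z2}
1) (\cite[Theorem 2]{K+}) $p_c(n,H)=n^{-1/\rho(H)+o(1)}$.

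\noindent
2) (Janson's inequality, see \cite[\S2.2]{JLR}) Let $X=\sum_iI_i$, where $I_i$
indicates that a given non-empty set $S_i$ of edges lies in $G_{n,p}$. Let
$\Delta=\sum\Ex(I_iI_j)$, summing over the ordered pairs with
$S_i\cap S_j\ne\emptyset$, including $i=j$. Then
$\Prob(X\le\Ex X/2)\le\exp(-(\Ex X)^2/8\Delta)$.

\noindent
3) (\cite{Sp}, \cite[Chapter 3]{JLR}) Let $p=n^{-1/\rho+o(1)}$. For fixed $k$,
whp every set $X$ of at most $k$ vertices of $G_{n,p}$ has $\delta_\rho(X)\ge0$.
Next let $B$ be a fixed graph and $A\subseteq V(B)$, with
$\delta_\rho(X)>\delta_\rho(A)$ whenever $A\subsetneq X\subseteq V(B)$. Then whp
every injection $A\to[n]$ extends to an injection of $V(B)$ which sends the edges
not inside $A$ to edges. If $A=\emptyset$, then whp the number of copies of $B$ is
asymptotic to its mean.

\noindent
4) (\cite{Ka}) For every $\eta>0$ there is $\lambda$ with the following property.
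In a random digraph on $k$ vertices, with $k$ large and edge probability at least
$\lambda/k$, a given vertex reaches at least $k/2$ vertices with probability at
least $1-\eta$.

\noindent
5) (\cite[Theorem 1.4]{Fr}) For all $C,\tau>0$ there is $K$ with the following
property. If an increasing graph property has probability $P(p)\in[\tau,1-\tau]$
in $G_{n,p}$ and $pP'(p)\le C$, then $K^{-1}n^{-r}\le p\le Kn^{-r}$ for a rational
$r$ with denominator at most $K$.
\end{fact}

\begin{observation}\label{z3}
If $p_c=o(n^{-1/\rho(H)})$, then the threshold is sharp.
\end{observation}

\begin{proof}
By \cite{BT}, $p_\tau=\Theta(p_c)$ for each fixed $\tau\in(0,1)$. If the threshold
is coarse, the mean value theorem gives, for infinitely many $n$, some
$p=\Theta(p_c)$ as in \ref{z2}(5), with $C,\tau$ fixed. By \ref{z2}(1), eventually
$r=1/\rho(H)$. This contradicts the assumption.
\end{proof}

\section{On the upper bound}

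We have no control over the size of a nearly optimal witness. But it can be
embedded through pieces with $O(\log n/\log\log n)$ vertices. So we need an
extension theorem for pieces of this size, and the difficulty is to count the ways
in which two copies of a piece can overlap.

\begin{context}\label{a1}
Fix $H$ with $\rho=\rho(H)>1$, and fix $\beta\in(0,1)$. One of the following holds.
\begin{enumerate}
\item[(A)] $\rho=a/b$ in lowest terms.
\item[(B)] $\rho$ is irrational; in this case let $a=\lceil8/\beta\rceil$.
\end{enumerate}
Constants may depend on $H$ and $\beta$, and $n$ is large. Put
\[ L=\log n,\quad \eps=\frac{\beta\log L}{L},\quad \sigma=\rho+\eps,\quad
\omega=L^{1/a+2\beta},\quad p=\omega n^{-1/\sigma}, \]
and $t=\lfloor2+2\sigma h/\eps\rfloor$. Then $p\le n^{-1/\rho}L^{1/a+3\beta}$. Also
$t+1\le L$, $2^t=n^{o(1)}$ and $L^t=n^{O(1)}$. By the choice of $a$ there is a
constant $\gamma\in(0,\frac12]$ such that
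\begin{enumerate}
\item[$\oplus$] $|\sigma v-e|\ge2\gamma$ for all integers $v\ge1$ and $0\le e<a$.
\end{enumerate}
\end{context}

\begin{definition}\label{a2}
1) An \emph{extension} is a pair $(A,B)$, where $B$ is a graph with at most $t$
vertices and $A\subseteq V(B)$. Its \emph{new edges} are the edges not inside $A$.

\noindent
2) A \emph{part} is a non-empty set $C$ of new edges. Let $V(C)$ be the set of
vertices outside $A$ which it covers. Put $v(C)=|V(C)|$, $e(C)=|C|$ and
$d(C)=\sigma v(C)-e(C)$. The extension is \emph{sparse} if $d(C)\ge0$ for every
part. It then has at most $2^{\sigma t}=n^{o(1)}$ parts.

\noindent
3) Let $\cp(C)$ be the number of injections $V(C)\to V(B)\setminus A$ which,
together with the identity on $A$, send $C$ to edges of $B$. Put
$\phi(C)=\cp(C)\,n^{-v(C)}p^{-e(C)}$.

\noindent
4) Given an injection $f:A\to[n]$, a \emph{placement} is an injection $V(B)\to[n]$
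extending $f$. It is \emph{realized} in $G$ if it sends all new edges to edges of $G$.
\end{definition}

\begin{claim}\label{a3}
There is a constant $K$ such that in every sparse extension:
\begin{enumerate}
\item[(a)] at most $K^eL^{e/a+K(\sigma v-e)}$ parts have $v(C)=v$ and $e(C)=e$;
\item[(b)] the same quantity bounds $\cp(C)$ for each such part;
\item[(c)] $\phi(C)\le L^{-\beta e(C)}n^{-d(C)/(2\rho)}$ for every part.
\end{enumerate}
\end{claim}

\begin{proof}
By sparseness and the max-flow min-cut theorem, every new edge can divide one unit
of weight among its ends outside $A$, so that no vertex receives more than $\sigma$
in total. Put an \emph{arrow} from $u$ along an edge if this edge gives $u$ at least
$\gamma/a$. Every new edge carries at least one arrow. Each vertex emits at most
$D=\lceil2\rho a/\gamma\rceil$ arrows, and we number them.

The arrows on the edges of a part $C$ define a digraph on $V(C)$. A \emph{source} is
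a strong component of this digraph which no arrow enters. Every vertex of $V(C)$ can
be reached from a source.
\begin{enumerate}
\item[$(*)$] $C$ has at most $r=e(C)/a+d(C)/\gamma$ sources.
\end{enumerate}
[Why? No edge of $C$ meets two sources, so at most $e(C)/a$ sources meet $a$ or more
edges of $C$. The \emph{slack} of $u\in V(C)$ is $\sigma$ minus the weight it receives
from $C$. Slacks are non-negative and their sum is $d(C)$. Suppose that a source $S$
meets exactly $j<a$ edges of $C$. Each of them gives $S$ a weight between $1-\gamma/a$
and $1$. So the total slack of $S$ is within $\gamma$ of $\sigma|S|-j$, and by $\oplus$
it is at least $\gamma$. Hence there are at most $d(C)/\gamma$ such sources.]

To describe a part, name one vertex in each source and search from these vertices. At
each vertex found, record which of its arrows lie on edges of the part. This gives at
most $(t+1)^r2^{Dv}$ possibilities. As $v\le2e$, clause (a) follows.

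The image of an injection counted by $\cp(C)$ is a part with the same $v$ and $e$. For
each edge of $C$ and each direction, record whether its image carries an arrow and, if
so, the number of that arrow. There are at most $(D+1)^{2e}$ records. The record
determines the preimages of the sources. The injection is then determined by its values
on one fixed vertex from each of them, for which there are at most $t^r$ choices. This
proves (b).

Finally $n^{v(C)}p^{e(C)}=n^{d(C)/\sigma}\omega^{e(C)}$. So (b) gives
$\phi(C)\le(KL^{-2\beta})^{e(C)}(L^Kn^{-1/\sigma})^{d(C)}$, which implies (c).
\end{proof}

\begin{claim}\label{a4}
There is a constant $c>0$ such that, for every sparse extension $(A,B)$ and every
injection $f:A\to[n]$, some placement is realized in $G_{n,2p}$ with probability at
least $1-n^{-c}$.
\end{claim}

\begin{proof}
We may assume that there are new edges. There are at least $n^u/2$ placements, where
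$u=|V(B)\setminus A|$. By considering $(g')^{-1}g$ we see:
\begin{enumerate}
\item[$(*)_1$] given a placement $g$ and a part $C$, a proportion at most
$2\cp(C)n^{-v(C)}$ of the placements $g'$ have $g(C)$ among their images of new edges.
\end{enumerate}
Let $X$ count the placements realized in $G_{n,p}$. Classify pairs of placements by
their common new edges. Then $(*)_1$ gives $\Delta\le2(\Ex X)^2\sum_C\phi(C)$, and so
\begin{enumerate}
\item[$(*)_2$] $\Prob(X\le\Ex X/2)\le\exp\big(-1/(16\sum_C\phi(C))\big)$.
\end{enumerate}

\noindent
\underline{Case B}. By \ref{a3}(a),(c), the parts with given $v,e$ contribute at most
$L^{-\beta e/2}n^{-(\sigma v-e)/(3\rho)}$ to $\sum_C\phi(C)$. Here $v\le2e$, and
$\sigma v-e\ge2\gamma$ if $e<a$. So the sum is $O(L^{-\beta a/2})=O(L^{-4})$, and
$(*)_2$ finishes this case.

\smallskip\noindent
\underline{Case A}. Now $\sum_C\phi(C)$ may be large, so we draw the edges in two
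rounds. Let $G_1,G_2$ be independent copies of $G_{n,p}$.

For $S\subseteq V(B)\setminus A$ let
$d_0(S)=\delta_\rho(A\cup S)-\delta_\rho(A)\in\frac1b\mathbb Z$. Sparseness gives
$d_0(S)\ge-\eps|S|$, so $d_0(S)\ge0$ when $|S|<1/(b\eps)$. Call $S$ \emph{small} if
$|S|\le1/(4b\eps)$, and \emph{tight} if it is small and $d_0(S)=0$. By \ref{z1}(2),
\begin{enumerate}
\item[$(*)_3$] if $S,S'$ are tight, then $d_0(S\cap S')=d_0(S\cup S')=0$, and no edge
joins $S\setminus S'$ to $S'\setminus S$.
\end{enumerate}
Let $Y$ be the union of the tight sets. For $y\in Y$ let $T(y)$ be the least tight set
containing $y$. Partition $Y$ into classes $P_0,\dots,P_{k-1}$ according to the value of
$T(y)$, listed in non-decreasing order of $|T(y)|$. Put $A_j=A\cup\bigcup_{i<j}P_i$.
\begin{enumerate}
\item[$(*)_4$] The extension $(A_j,B[A_{j+1}])$ is sparse and has exactly $\rho|P_j|$ new
edges. Every part of it, except the set of all its new edges, has $d(C)\ge1/b$.
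\end{enumerate}
[Why? Let $T=T(y)$ for $y\in P_j$. For $y'\in T\setminus P_j$, the set $T(y')$ is a proper
subset of $T$, so it misses $P_j$. Thus $T\setminus P_j$ is a union of tight sets, hence is
tight, and it lies in $A_j$. If $y'\in A_j\setminus A$ then $y\notin T(y')$. So if $yy'$ is
an edge, then $y'\in T$ by $(*)_3$. Consequently
\[ \delta_\rho(A_j\cup P)-\delta_\rho(A_j)=d_0((T\setminus P_j)\cup P)
\qquad\text{for }P\subseteq P_j. \]
This is $0$ for $P=P_j$. For a non-empty proper subset $P$ it is at least $1/b$, by the
minimality of $T$. The statement follows.]

Let $C$ be the set of all new edges in $(*)_4$. Then $a$ divides $e(C)$. If
$e(C)\ge2/\beta$, then $\phi(C)\le L^{-2}$ by \ref{a3}(c). Otherwise $\cp(C)=O(1)$, and so
$\phi(C)=O(\omega^{-a})$. The other parts contribute $n^{-\Omega(1)}$ in total. Hence the sum
of $\phi$ over the parts of this extension is $O(L^{-1-\beta})$.

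Call an injection $A_j\to[n]$ \emph{poor} if fewer than half the expected number of its
continuations to $A_{j+1}$ are realized in $G_1$. By $(*)_2$ this has probability at most
$n^{-3}$. It does not depend on the edges inside the image of $A_j$. Let $N_j$ count the
placements of $(A,B[A_j])$ realized in $G_1$, and let $N'_j$ count the poor ones among them.
Then $\Ex N_j'\le n^{-3}\Ex N_j$. So with probability at least $1-1/n$ we have
$N'_j\le\Ex N_j/n$ for all $j$. In that event
\[ \frac{N_{j+1}}{\Ex N_{j+1}}\ge\frac12\Big(\frac{N_j}{\Ex N_j}-\frac1n\Big). \]
As $N_0=1$ and $4^t=n^{o(1)}$, induction on $j$ gives
\begin{enumerate}
\item[$(*)_5$] $N_k\ge4^{-t}\Ex N_k$, with probability at least $1-1/n$.
\end{enumerate}

Return to $(A,B)$. Let $E_1$ be the set of new edges inside $A\cup Y$, and let $E_2$ be the
set of other new edges. If $E_2=\emptyset$ we are done. Otherwise, let $X'$ count the
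placements $g$ with $g(E_1)\subseteq G_1$ and $g(E_2)\subseteq G_2$. In the event $(*)_5$ we
have $\Ex(X'\mid G_1)\ge4^{-t}\Ex X'$.

We apply Janson's inequality to $G_2$, given $G_1$. Let $\Delta(G_1)$ be the corresponding sum.
Classify a pair $(g,g')$ by the part $C$ for which $g(C)=\bigcup_{i=1,2}(g(E_i)\cap g'(E_i))$.
Only parts meeting $E_2$ contribute, so $(*)_1$ gives
\[ \Ex\,\Delta(G_1)\le2(\Ex X')^2\sum_{C\cap E_2\ne\emptyset}\phi(C). \]
For such $C$ the set $V(C)$ is not tight. If it is small, then $d(C)\ge d_0(V(C))\ge1/b$. If it
is not small, then $e(C)\ge1/(8b\eps)$, and so $L^{-\beta e(C)}\le n^{-1/(8b)}$. In both cases
\ref{a3}(c) gives $\phi(C)\le n^{-4c}$, where $c=1/(32\rho b)$.

There are $n^{o(1)}$ parts. So by Markov's inequality, $\Delta(G_1)\le n^{-2c}(\Ex X')^2$ with
probability at least $1-n^{-2c+o(1)}$. When this and $(*)_5$ hold, Janson's inequality gives
$\Prob(X'=0\mid G_1)\le\exp(-n^{2c-o(1)})$.
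\end{proof}

\begin{conclusion}\label{a6}
For some constant $r$, whp $G_{n,2rp}$ percolates. As $\beta$ is arbitrary, $\boxplus_1$ holds.
\end{conclusion}

\begin{proof}
Choose a witness $(e^*,W)$, depending on $n$, of density at most $\rho+\eps/2$. Then
\[ \delta_\sigma(X)\ge2\sigma+\tfrac\eps2(|X|-2)\qquad\text{for }e^*\subseteq X\subseteq V(W). \]
For $S\subseteq V(W)$, consider the supersets of $S\cup e^*$ which minimize $\delta_\sigma$. By
submodularity there is a least one, $\cl(S)$, and $S\subseteq S'$ implies
$\cl(S)\subseteq\cl(S')$. We have $\cl(e^*)=e^*$. If $|S|\le h$, then
$\delta_\sigma(\cl(S))\le\sigma(h+2)$. So $\cl(S)$ has at most $t$ vertices and at most
$\sigma t$ edges. Let $G=G_{n,2rp}$. For large $r$, whp:
\begin{enumerate}
\item[$(*)$] if $S\subseteq S'$ and $|S'|\le h$, then every embedding of $W[\cl(S)]$ into $G$
extends to an embedding of $W[\cl(S')]$.
\end{enumerate}
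[Why? Put $A=\cl(S)$ and $B=W[\cl(S')]$. The extension $(A,B)$ is sparse, since no superset of $A$
has smaller $\delta_\sigma$. There are $t^{O(t)}=n^{O(1)}$ isomorphism types of such pairs. The
expected number of embeddings of $W[A]$ is at most
\[ n^{\delta_\sigma(A)/\sigma}(2r\omega)^{e(A)}\le n^{h+2}L^{4\sigma t}=n^{O(1)}, \]
and these exponents do not depend on $r$. Use \ref{a4} in $r$ independent rounds. A given injection
of $A$ then fails to extend with probability at most $n^{-cr}$, independently of the edges inside
its image. Now take a union bound.]

Assume $(*)$. We show that $g(e)\in\langle G\rangle_H$ for every edge $e$ of $\langle W\rangle_H$
and every embedding $g$ of $W[\cl(e)]$ into $G$. We use induction on the time at which $e$ is
activated. The case $e\in W$ is clear. Otherwise $e$ completes a copy $H'$ of $H$. Extend $g$ to
$\cl(V(H'))$. This set contains $\cl(e')$ for every other edge $e'$ of $H'$, so
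$g(e')\in\langle G\rangle_H$ by induction. Hence $g(e)\in\langle G\rangle_H$.

Finally take $e=e^*$. Every injection of $e^*$ is an embedding, so $G$ percolates.
\end{proof}

\section{Inductive definitions as bootstrap processes}

In this section we simulate a positive inductive definition by a single graph $H$. The elements of
the simulated structure will be rare, almost complete subgraphs of $G_{n,p}$. An atomic fact will be
a bundle of edges between two of them. Each rule reads only a small block of each bundle, and
accidents can supply only a few blocks.

\begin{definition}\label{b1}
1) A \emph{program} $\Pi$ consists of:
\begin{enumerate}
\item[(a)] finitely many two-place relation symbols, some of which are \emph{inputs};
\item[(b)] a rational \emph{weight} $\theta_R\in[0,1]$ for each input $R$, where exactly one input,
$\sy U$, has weight $0$;
\item[(c)] a non-input symbol $\sy Z$, the \emph{goal};
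\item[(d)] finitely many \emph{rules} $R(x,y)\leftarrow\varphi$, where the \emph{head} $R$ is not an
input and $\varphi$ is a list of \emph{premises} $S(u,v)$ with $u\ne v$ from $\{x,y,z\}$.
\end{enumerate}
2) A \emph{structure} is a finite set with at least three elements, with an irreflexive relation for
each input, $\sy U$ being inequality. The other symbols denote the least relations closed under the
rules. In applying a rule, \emph{different variables take different values}. The structure is
\emph{accepted} if $\sy Z\ne\emptyset$.

\noindent
3) A structure is \emph{admissible} if, for each subset $X$, the weights of the input facts holding
inside $X$ add up to at most $|X|$.
\end{definition}

\begin{convention}\label{b2}
1) We also allow non-input symbols with one place or no places. A one-place $P$ stands for a two-place
symbol with the extra rule $P(x,y)\leftarrow P(x,z)$. For no places we also add
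$P(x,y)\leftarrow P(y,x)$. We treat $\sy Z$ in the latter way, so it is either empty or holds for all
pairs of distinct elements.

\noindent
2) In this section we assume that all rules have one of the forms
\begin{gather*}
R(x,y)\leftarrow S(y,x),\qquad R(x,y)\leftarrow S(x,z),S'(z,y),\\
R(x,y)\leftarrow S(x,y),S'(x,y).
\end{gather*}
In the last form, an \emph{intersection rule}, $R,S,S'$ are distinct non-input symbols. To achieve
this, group the premises of a rule by their pair of variables, use $\sy U$ for an empty group, and
introduce auxiliary symbols. A relation is copied by reversing it twice.
\end{convention}

\begin{definition}\label{b3}
Let $\Pi$ have $s$ symbols. We define a graph $H=H_\Pi$.

\noindent
1) Let $\kappa\ge10^5s^2$ be a multiple of $100$ such that each $c_R=\kappa\theta_R$ is an integer.
Choose $m$ and sets $B'_j\subset B_j\subseteq[m]$, for $j\in[m]$, such that $|B_j|=1.2\kappa$,
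$|B'_j|=0.6\kappa$, and $|B_i\cap B_j|\le1$ for $i\ne j$. Subsets of the lines of a large projective
plane will do.

\noindent
2) The graph $Q$ has $q$ vertices. Among them are $2sm+1$ \emph{ports}, named $*$, $(R,j,-)$ and
$(R,j,+)$, where $R$ is a symbol and $j\in[m]$. For the $i$-th port, $i\ge1$, reserve sets $V_i,V'_i$
of non-ports, of sizes $4^i\kappa$ and $2\cdot4^i\kappa$, all these sets being disjoint. The
\emph{non-edges} of $Q$ are, for each $i$, the pairs joining the $i$-th port to $V_i$, the pairs
joining $V_i$ to $V'_i$, and the pairs inside $V'_i$.

The number $k$ of non-edges does not depend on $q$. We let $q$ be a prime, large compared with
$s,\kappa,m,k$. Put
\[ a=e(Q)-1+\kappa,\qquad\rho=a/q,\qquad\delta=\delta_\rho. \]
We do not assert that $\rho=\rho(H)$; this will be checked for the programs of \S3.

\noindent
3) Let $x,y$ be disjoint copies of $Q$. The \emph{$j$-th slot} of $R(x,y)$ is the pair formed by the
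port $(R,j,-)$ of $x$ and the port $(R,j,+)$ of $y$. The \emph{$j$-th long block} of $R(x,y)$ consists
of its slots with index in $B_j$. The \emph{$j$-th short block} is defined in the same way from $B'_j$.

\noindent
4) A \emph{gadget} is one of the following graphs, built on disjoint copies of $Q$.
\begin{enumerate}
\item[$(\alpha)$] A single copy of $Q$.
\item[$(\beta)$] For each input $R$ and each set of $c_R+1$ indices: copies $x,y$ and these slots of
$R(x,y)$.
\item[$(\gamma)$] For each rule and each $j\in[m]$: a copy for each variable, the $j$-th slot of the
head, and the $j$-th block of each premise. The blocks are short for intersection rules and long
otherwise.
\item[$(\delta)$] Copies $x,y$, the first long block of $\sy Z(x,y)$, and the edge joining the two
$*$-ports.
\end{enumerate}
5) $H$ is the disjoint union of all gadgets and one more copy $o$ of $Q$, together with the first slot
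of $\sy U(o,x)$ for one copy $x$ in each gadget.
\end{definition}

\begin{observation}\label{b4}
1) $q\nmid a$ and $\kappa<\rho\le(q-1)/2$. The graph $Q$ minus an edge has $\delta=\kappa$. In any
graph, $0<|X|<q$ implies $\delta(X)>2\kappa$.

\noindent
2) A graph with $q$ vertices and at most $e(Q)+2\kappa$ edges contains at most one copy of $Q$, and the
ports of this copy are uniquely determined.

\noindent
3) $H$ is connected, and $\delta(X)\ge\kappa/2$ for every non-empty $X\subseteq V(H)$.
\end{observation}

\begin{proof}
1) We have $a=\binom q2-(k+1-\kappa)$, where $0<k+1-\kappa<q$. For $0<j<q$ this gives
$\rho j-\binom j2\ge j(q-j)/2-k>2\kappa$.

2) Put $g=4^i\kappa$. In the complement of $Q$, the $i$-th port has degree $g$, the vertices of $V_i$
have degree $2g+1$, and those of $V_i'$ have degree $3g-1$. All other vertices have degree $0$. So
distinct degrees of $Q$ differ by at least $3\kappa$, and each degree-preserving permutation is an
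automorphism fixing the ports. Two embeddings of $Q$ into the given graph assign to each vertex
$Q$-degrees differing by at most $2\kappa$. So they differ by such a permutation.

3) Connectivity is clear. By (1), if $X$ meets a copy of $Q$, then adding the rest of the copy does not
increase $\delta$. So assume that $X$ is a union of copies. Each copy contributes $\kappa-1$. In a
gadget, two copies are joined by at most $1.2\kappa+1$ edges, and three by at most $2.4\kappa+1$ edges.
So each gadget meeting $X$ contributes at least $0.6\kappa-5$, counting its edge to $o$.
\end{proof}

\begin{definition}\label{b5}
1) A \emph{cell} of a graph $G$ is a set of $q$ vertices which contains a copy of $Q$ minus an edge. If a
cell $x$ spans at most $a$ edges, then by \ref{b4}(2) there is a unique copy $Q_x$ of $Q$ on $x$ with at
most one edge outside $G$. We then identify $x$ with $Q_x$ when speaking of ports and slots.

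\noindent
2) $G$ is \emph{locally sparse} if $\delta(X)\ge0$ whenever $|X|\le q^2$. A pair of cells is
\emph{heavy} if at least $1.1\kappa$ edges of $G$ join them.

\noindent
3) For a family $\mathcal C$ of disjoint copies of $Q$ on vertices of $G$, the structure
$M(G,\mathcal C)$ has universe $\mathcal C$. An input fact $R(x,y)$ holds in it if at least $c_R$ of its
slots are edges of $G$. We write $M(G)$ when $\mathcal C$ is the family of all cells.
\end{definition}

\begin{claim}\label{b6}
Let $G$ be locally sparse.

\noindent
1) The cells are disjoint, and each spans at most $a$ edges. Any $j\le q$ cells are joined by at most
$j\kappa$ edges. Each cell is in at most $10$ heavy pairs.

\noindent
2) Form $G^+$ by adding to $G$ all the graphs $Q_x$, all slots between cells, and the edge between the
$*$-ports of each heavy pair. Then $G^+$ and $G$ have the same cells.
\end{claim}

\begin{proof}
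1) Every cell has $\delta\le\kappa$. Two distinct intersecting cells would have a union with $\delta<0$,
by submodularity and \ref{b4}(1). The two edge bounds follow from $\delta\ge0$. Eleven heavy pairs at one
cell would give $12$ cells joined by at least $12.1\kappa$ edges.

2) Let $X$ be a cell of $G^+$, so at most $k+1$ of its pairs are missing from $G^+$. Suppose that $X$
contains $j$ ports with the same name. No slot joins two of them, so (1) gives
$\binom j2\le j\kappa+5j+k+1$. Hence the number of ports in $X$ is bounded independently of $q$.
Therefore, for some $k'$ independent of $q$, all but at most $k'$ of the pairs in $X$ which do not lie in
one cell of $G$ are edges of $G$.

Let $X$ meet the cells $x_1,\dots,x_r$ of $G$ in $n_1,\dots,n_r\ge1$ vertices, and let it have $n_0$ other
vertices. If $r=0$ then $G^+[X]=G[X]$, so $X$ is a cell of $G$, which is absurd. So if $X$ is not a cell of
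$G$, the number $r'\ge r$ of non-zero terms among $n_0,\dots,n_r$ is at least $2$. Put
\[ \Sigma=\sum_{0\le i<j\le r}n_in_j=\frac12\sum_in_i(q-n_i)\ge\frac{(r'-1)q}2. \]
We have $\rho n_0-\binom{n_0}2\le n_0(q-n_0)/2\le\Sigma/2$. Hence, computing in $G$,
\[ 0\le\delta(X\cup x_1\cup\dots\cup x_r)\le r\kappa+\rho n_0-\binom{n_0}2-\Sigma+k'
\le r'\kappa+k'-\frac{(r'-1)q}4. \]
This is false once $q>8\kappa+4k'$.
\end{proof}

\begin{claim}\label{b7}
If $G$ is locally sparse and $M(G)$ is not accepted, then $\langle G\rangle_H\subseteq G^+$.
\end{claim}

\begin{proof}
Call a slot of $R(x,y)$ \emph{true} or \emph{false} according to the truth value of $R(x,y)$ in $M(G)$,
whether or not $R$ is an input. An \emph{error} is a false slot which is not in $G$ and has been activated.
We activate edges one at a time and prove by induction:
\begin{enumerate}
\item[$(*)$] the current graph lies in $G^+$, no slot of an input is an error, and each pair of cells
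carries fewer than $\kappa/100$ errors.
\end{enumerate}
Let the next edge $f$ complete a copy of $H$. By \ref{b6}(2), each of its constituent copies of $Q$ lies on
a cell $x$ of $G$. By \ref{b4}(2) it equals $Q_x$, with the ports in their places. If $f$ lies in some $Q_x$
or is a true slot, there is nothing to prove. This covers the edges to $o$, since all slots of $\sy U$ are
true. Three possibilities remain.

\smallskip\noindent
\underline{Possibility 1}: $f$ joins the $*$-ports in gadget $(\delta)$.

As $\sy Z$ is empty, the block in this gadget is false. By $(*)$, at least $1.19\kappa$ of its slots are in
$G$. So the pair is heavy and $f\in G^+$.

\smallskip\noindent
\underline{Possibility 2}: $f$ is a false slot of $R(x,y)$, where $R$ is an input.

Inputs occur neither as heads nor in intersection rules. So the gadget contains at least $c_R$ other slots of
$R(x,y)$. By $(*)$ these are in $G$. Hence $R(x,y)$ is true, a contradiction.

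\smallskip\noindent
\underline{Possibility 3}: $f$ is a false slot of a non-input symbol.

If $f$ lies in a block of the gadget, charge $f$ to this block. Otherwise $f$ is the slot of the head of a rule.
Then some premise is false, and we charge $f$ to the block of that premise. In both cases $(*)$ shows that the
block is \emph{loaded}, meaning that all but at most $\kappa/100$ of its slots are in $G$.

We count all errors on a pair $\{x,y\}$ up to and including $f$. Each is charged to a loaded block on $\{x,y\}$,
or to a loaded long block on another pair containing $x$ or $y$. Such a pair is heavy, so at most $21$ pairs are
involved.

A pair is joined by at most $2\kappa$ edges of $G$, and $4\cdot0.59\kappa-6>2\kappa$. So it carries at most three
loaded blocks of a given symbol, direction and length, and at most $12s$ loaded blocks in all. A block is charged
for at most one error inside it, since afterwards the block is complete. It is charged for at most $2s$ head slots
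on $\{x,y\}$, since these have the same index as the block. The total is at most
$21\cdot12s(2s+1)<\kappa/100$.
\end{proof}

\begin{claim}\label{b8}
Let $G$ be any graph. Let $\mathcal C$ be a family of disjoint copies of $Q$, each with at most one edge missing
from $G$. Assume:
\begin{enumerate}
\item[(a)] $G$ contains $h+1$ disjoint copies of $H$;
\item[(b)] each $x\in\mathcal C$ is the gadget $(\alpha)$ of a copy of $H$ whose edges not inside $x$ are all in $G$;
\item[(c)] $M(G,\mathcal C)$ is accepted.
\end{enumerate}
Then the $*$-ports of $\mathcal C$, together with all vertices having at least $h$ neighbours among them, form a
clique in $\langle G\rangle_H$.
\end{claim}

\begin{proof}
By (b), every member of $\mathcal C$ is completed. Suppose now that a gadget is placed on members of $\mathcal C$,
and that all but one of its edges are present. By (a), take a copy $H'$ of $H$ disjoint from it. Let $x$ be the copy
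of $Q$ through which this gadget is attached in $H$. Substituting $x$ for the gadget $(\alpha)$ of $H'$ activates the
edge from the copy $o$ of $H'$ to $x$. Substituting our gadget for its counterpart in $H'$ then activates the missing
edge.

Thus the gadgets $(\beta)$ fill all slots of true input facts. By induction on derivations, the gadgets $(\gamma)$ fill
all slots of derived facts. Since $\sy Z$ holds for all pairs, gadget $(\delta)$ makes the $*$-ports a clique. Finally,
a vertex with $h$ neighbours in a clique joins that clique, because $K_h$ minus an edge is always completed.
\end{proof}

\begin{conclusion}\label{b9}
The connected graph $H=H_\Pi$ can be computed from $\Pi$, and has the following properties.

\noindent
1) Let $p=n^{-1/\rho+o(1)}$ and $G=G_{n,p}$. Let $N$ be the number of cells.
\begin{enumerate}
\item[(a)] Conditioned on a certain event of probability $1-o(1)$, and on $N$, the input facts of $M(G)$ are independent.
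Each fact $R(x,y)$ has probability $p_R=\Theta(p^{\kappa\theta_R})$.
\item[(b)] Whp $Np^\kappa=\Theta(n^qp^a)$, so $N=n^{\kappa/\rho+o(1)}$.
\item[(c)] Whp, $G$ percolates if and only if $M(G)$ is accepted. Also whp, if it is not accepted, then the activated
edges cover only $o(n)$ vertices.
\end{enumerate}
The constants in (a) and (b) depend only on $H$.

\noindent
2) If $\Pi$ accepts an admissible structure, then $H$ has a witness of density at most $\rho$.
\end{conclusion}

\begin{proof}
All lower bounds imposed on $q$ are computable, so $H$ is computable.

1) Call $G$ \emph{tame} if its cells are disjoint, each spans at most $a$ edges, and adding all slots creates no new cell.
By \ref{z2}(3) and \ref{b6}, whp $G$ is locally sparse and hence tame. Changing a tame graph arbitrarily on its slots
preserves tameness, the cells and the ports. So the tame graphs are partitioned into classes, each consisting of all graphs
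which agree outside the slots. Within a class the slots are independent, each present with probability $p$. This gives (a),
with $p_R=\Prob({\rm Bin}(m,p)\ge c_R)$.

For (b), apply \ref{z2}(3) to each of the graphs $Q$ minus an edge. They have $a-\kappa$ edges, and each cell contains at
least one and at most boundedly many of their copies.

By \ref{z2}(3) and \ref{b4}(3), whp the cells satisfy \ref{b8}(a),(b). Also whp every vertex is adjacent to the $*$-ports of
$h$ disjoint copies of $Q$, since each such copy adds $\kappa-2>0$ to $\delta$. Now (c) follows from \ref{b7} and \ref{b8},
as $qN=o(n)$.

2) Add $2h$ elements to the structure, with no input facts other than those of $\sy U$. It is still accepted. Replace each
element by a copy of $Q$ minus an edge, and each input fact $R(x,y)$ by $c_R$ of its slots. Attach to each element a private
copy of the rest of $H$, as in \ref{b8}(b), and add $h+1$ disjoint copies of $H$. Lastly add two vertices $u,u'$. Join $u$ to
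the $*$-ports of $h$ of the added elements, and $u'$ to those of the other $h$. By \ref{b8}, $uu'$ is activated.

Let $X\supseteq\{u,u'\}$. We need $\delta(X)\ge2\rho$. As in \ref{b4}(3), we may assume that $X$ includes every copy of $Q$
which it meets. The vertices $u,u'$ contribute $2\rho$. The original elements contribute at least $0$, by admissibility. Each
added element in $X$ contributes $\kappa-1$. Each full or partial copy of $H$ which was added and meets $X$ contributes at
least $\kappa/2-1$.
\end{proof}

\section{Revisiting the threshold}

We can now forget the graph and work with independent random relations. As in \cite{Sh}, we draw them in stages, while
exploring.

\begin{context}\label{c1}
The inputs other than $\sy U$ and their weights are
\[ \begin{array}{c|cccccc}
R&\sy A&\sy B&\sy T&\sy E&\sy F&\sy J\\ \hline
\theta_R&1&99/100&1&1/3&2/3&1/10
\end{array} \]
For the program under discussion, $a,q,\kappa,\rho$ are as in \ref{b3}. Put $\nu=n^qp^a$, so that
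$p=\nu^{1/a}n^{-1/\rho}$. We always have $\nu=n^{o(1)}$. We condition as in \ref{b9}(1)(a), on any value of $N$ allowed by
\ref{b9}(1)(b), and put $\mu=Np^\kappa$. Thus
\[ \mu=\Theta(\nu),\qquad\log N=\Theta(\log n),\qquad p_R=\Theta\big((\mu/N)^{\theta_R}\big). \]
So $Np_{\sy T}$ and $Np_{\sy E}p_{\sy F}$ are both $\Theta(\mu)$. Here $\sy E$ is the expanding relation, and a test of
$\sy F$ cancels the expansion. The relation $\sy J$, drawn last, measures size: whp it misses a given set of at most
$N^{1/20}$ pairs, and meets a given set of at least $N^{1/5}$ pairs.

Every program below contains the rule
\[ \sy{Hub}(x)\leftarrow\sy A(x,y),\sy A(y,x). \]
The expected number of hubs is $\Theta(\mu^2)$, and there is no hub with probability $\exp(-\Theta(\mu^2))$.
\end{context}

\begin{definition}\label{c2}
The program $\Pi_1$ has the further rules
\begin{align*}
\sy{Token}(y)&\leftarrow\sy{Hub}(x),\sy T(x,y)\\
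\sy{Free}(x,y)&\leftarrow\sy{Hub}(x),\sy T(x,y)\\
\sy{Step}(x,y)&\leftarrow\sy E(x,y),\sy{Free}(x,z),\sy F(z,y)\\
\sy{Other}(x,y)&\leftarrow\sy{Token}(z),\sy F(z,x)\\
\sy{Free}(x,y)&\leftarrow\sy{Step}(z,x),\sy{Free}(z,y),\sy{Other}(x,y)\\
\sy Z&\leftarrow\sy{Step}(x,y),\sy J(x,y).
\end{align*}
Recall that $z\ne y$ in the fourth rule. The intended meaning of $\sy{Free}(x,y)$ is that the token $y$ was not spent on the
way to $x$.
\end{definition}

\begin{claim}\label{c3}
Let $\nu=C\log n/\log\log n$, with $C>0$ constant. If $C$ is small, then whp $\Pi_1$ does not accept. If $C$ is large, then
whp it accepts.
\end{claim}

\begin{proof}
Draw $\sy A$, then $\sy T$, then $\sy F$. The \emph{tokens of} a hub are its $\sy T$-successors. For a token $y$ let
$D_y=\{x:\sy F(y,x)\}$, and let $D$ be the union of these sets. There are constants $c_1,c_2>0$, independent of $C$, such
that whp:
\begin{enumerate}
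\item[$(*)_1$] there are between $1$ and $\mu^3$ hubs, each with between $c_1\mu$ and $c_2\mu$ tokens;
\item[$(*)_2$] each $D_y$ has size $\Theta(Np_{\sy F})$, so $|D_y|p_{\sy E}=\Theta(\mu)$;
\item[$(*)_3$] the sets $D_y$ are disjoint and contain no hub or token.
\end{enumerate}
The first two clauses follow from the inequalities of Markov and Chernoff. The third fails with probability
$N^{o(1)}(Np_{\sy F}^2+p_{\sy F})=o(1)$.

\smallskip\noindent
\underline{Case 1}: $C$ is small.

Let $k=\lceil c_2\mu\rceil$. Search from the hubs along $\sy E$-edges into $D$, breadth first, for $k$ layers. We draw the edges
leaving one element at a time. An element has $O(\mu^5)$ successors in $D$ on average. By Chernoff's inequality, whp none has
more than $\mu^6$. So for small $C$ we find at most $\mu^{6k+4}\le N^{1/100}$ elements.

While this bound holds, the probability that some drawn edge leads to an element already found is at most
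$N^{2/100}p_{\sy E}=o(1)$. So whp the search produces a forest rooted at the hubs. It contains every $\sy E$-edge into $D$ from
an element of depth less than $k$. We claim:
\begin{enumerate}
\item[$(*)_4$] Every $\sy{Step}$ pair is an edge of the forest. If $\sy{Free}(x,y)$, then $x$ is in the forest. Moreover, if
$x_0,\dots,x_j=x$ is its path from the root and $x_i\in D_{y_i}$ for $1\le i\le j$, then $y_1,\dots,y_j,y$ are distinct tokens
of $x_0$. In particular $j<k$.
\end{enumerate}
[Why? Use induction on the derivation. The first rule for $\sy{Free}$ is clear. Suppose that $\sy{Step}(x,x')$ is derived from
$\sy{Free}(x,z)$. Then $x$ has depth less than $k$ and $x'\in D_z$, so $x'$ is a child of $x$. Also $y_1,\dots,y_j,z$ are distinct
tokens of $x_0$. Suppose next that $\sy{Free}(x',y)$ is derived from this step and $\sy{Free}(x,y)$. By $(*)_3$,
$\sy{Other}(x',y)$ forces $y\ne z$, as needed.]

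So there are at most $N^{1/100}$ $\sy{Step}$ pairs, and whp none is in $\sy J$.

\smallskip\noindent
\underline{Case 2}: $C$ is large.

Fix a hub $x_0$ and distinct tokens $y_1,\dots,y_k$ of it, where now $k=\lfloor c_1\mu\rfloor$. Let $S_0=\{x_0\}$, and let $S_i$ be
the set of elements of $D_{y_i}$ with an $\sy E$-predecessor in $S_{i-1}$. By induction on $i$, every $x\in S_i$ satisfies
$\sy{Free}(x,y_j)$ for all $j>i$. If $i\ge1$, it is also the end of a $\sy{Step}$ pair.

By $(*)_3$, each layer uses edges not drawn before. If $1\le|S_{i-1}|\le N^{1/4}$, then $|S_i|$ is binomial with mean
$\Theta(\mu|S_{i-1}|)$. So $|S_i|\ge\sqrt\mu\,|S_{i-1}|$, except with probability $e^{-\Omega(\mu)}$. We have
$ke^{-\Omega(\mu)}=o(1)$, and $\mu^{k/2}>N$ for large $C$. Hence whp some layer has more than $N^{1/4}$ elements. Then whp some
$\sy{Step}$ pair is in $\sy J$.
\end{proof}

\begin{conclusion}\label{c4}
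For $H=H_{\Pi_1}$ we have $\rho(H)=a/q>1$, in lowest terms, and
\[ p_c(n,H)=\Theta\Big(n^{-1/\rho(H)}\Big(\frac{\log n}{\log\log n}\Big)^{1/a}\Big). \]
So $\boxplus_2$ holds, and the answer to {\rm(Q1)} is no.
\end{conclusion}

\begin{proof}
By \ref{b9}(1) and \ref{c3}, the formula holds with $a/q$ in place of $\rho(H)$. Now use \ref{z2}(1) and \ref{b4}(1).
\end{proof}

We turn to sharpness. In the first example, percolation requires both a hub and a long path.

\begin{claim}\label{c5}
Let $\Pi_2$ consist of the rule for $\sy{Hub}$ and the rules
\begin{gather*}
\sy{Reach}(x)\leftarrow\sy{Hub}(x),\qquad\sy{Reach}(y)\leftarrow\sy{Reach}(x),\sy T(x,y),\\
\sy Z\leftarrow\sy{Reach}(x),\sy T(x,y),\sy J(x,y).
\end{gather*}
Then $H=H_{\Pi_2}$ has a coarse threshold, and no witness has density $\rho(H)$.
\end{claim}

\begin{proof}
Let $\nu$ be a small constant, so that $Np_{\sy T}\le\frac12$. By counting paths, the expected number of $\sy T$-edges leaving
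elements of $\sy{Reach}$ is $O(1)$. So whp $\Pi_2$ does not accept. If instead $\nu$ is a large constant, then with probability at
least $0.9$ there is a hub which reaches $N/2$ elements, by \ref{z2}(4). In that event whp $\Pi_2$ accepts. Hence
$p_c=\Theta(n^{-1/\rho})$ and $\rho(H)=\rho$.

At $p=2p_c$, the probability that there is no hub is still bounded away from $0$. So $p_{1-\tau}\ge2p_c$ for small $\tau$, and the
threshold is coarse.

Suppose that a witness $(e^*,W)$ has density $\rho$. Let $\nu$ again be a small constant, and let $X$ count the embeddings of $W$ into
$G_{n,p}$ which send the ends of $e^*$ to $1$ and $2$. A set of $e$ edges of $W$ covering $v$ vertices outside $e^*$ has $e\le\rho v$,
so $n^vp^e=\Omega(1)$. Hence $\Delta=O((\Ex X)^2)$ in \ref{z2}(2). So the pair $\{1,2\}$ is activated with probability bounded away
from $0$. But this probability is $o(1)$, by \ref{b9}(1)(c) and symmetry.
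\end{proof}

In the second example a hub suffices for percolation. Another mechanism works earlier, provided that a given machine halts.

\begin{definition}\label{c6}
Let $\mathcal M$ be a two-counter machine, started at instruction $0$ with both counters zero. The program $\Pi_{\mathcal M}$ consists
of the rule for $\sy{Hub}$ and the following rules.

\noindent
1) The goal and the starting points:
\[ \sy Z\leftarrow\sy{Hub}(x),\qquad\sy Z\leftarrow\sy{Big},\sy{Halt},\qquad
\sy{Start}(x)\leftarrow\sy A(x,y),\sy B(y,x). \]
2) Growth from a nucleus:
\begin{align*}
\sy{In}(x,y)&\leftarrow\sy{Start}(x),\sy T(x,y),&
\sy{In}(x,y)&\leftarrow\sy{In}_1(x,y),\sy{In}_2(x,y),\\
\sy{In}_1(x,y)&\leftarrow\sy{In}(x,z),\sy E(z,y),&
\sy{In}_2(x,y)&\leftarrow\sy{In}(x,z),\sy F(z,y),\\
\sy{Big}&\leftarrow\sy{In}(x,y),\sy J(x,y).
\end{align*}
3) The machine, with a symbol $\sy C_\ell$ for each instruction $\ell$:
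\begin{gather*}
\sy{Tape}(x)\leftarrow\sy{Start}(x),\qquad\sy{Tape}(y)\leftarrow\sy{Tape}(x),\sy T(x,y),\\
\sy C_0(x,y)\leftarrow\sy{Start}(x),\sy{Start}(y).
\end{gather*}
If $\ell$ says ``increase the first counter and go to $\ell'$'', add
\[ \sy C_{\ell'}(z,y)\leftarrow\sy C_\ell(x,y),\sy T(x,z). \]
If $\ell$ says ``if the first counter is zero go to $\ell'$, else decrease it and go to $\ell''$'', add
\[ \sy C_{\ell'}(x,y)\leftarrow\sy C_\ell(x,y),\sy{Start}(x),\qquad
\sy C_{\ell''}(z,y)\leftarrow\sy C_\ell(x,y),\sy T(z,x),\sy{Tape}(z). \]
The second counter is treated symmetrically. If $\ell$ says ``halt'', add $\sy{Halt}\leftarrow\sy C_\ell(x,y)$.
\end{definition}

\begin{claim}\label{c7}
Let $H=H_{\Pi_{\mathcal M}}$. Then some witness has density $\rho(H)$, and the threshold is sharp if and only if $\mathcal M$ halts.
\end{claim}

\begin{proof}
Draw $\sy A$ and $\sy B$ first. The events $\sy{Start}(x)$ are independent, and whp there are $N^{1/100+o(1)}$ starts.

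\smallskip\noindent
\underline{Case 1}: $\mathcal M$ does not halt.

Let $\nu$ be a small constant, so that $Np_{\sy T}\le\frac12$. By counting paths, whp $\sy{Tape}$ has at most $N^{1/50}$ elements.
Draw $\sy T$ in stages from the starts. The probability that a drawn edge leads to an element already found is at most
$N^{2/50}p_{\sy T}+o(1)=o(1)$. So whp the $\sy T$-edges leaving elements of $\sy{Tape}$ form a forest whose roots are the starts.

By induction on derivations, $\sy C_\ell(x,y)$ then implies that $x,y$ are in the forest, and that $\mathcal M$ reaches instruction
$\ell$ with their depths in its counters. So $\sy{Halt}$ fails, and the probability of acceptance is $O(\nu^2)+o(1)$.

On the other hand, for $\nu=\Theta(1)$ a hub exists with probability bounded away from $0$. This probability exceeds $0.9$ if $\nu$ is
a large constant. Hence $p_c=\Theta(n^{-1/\rho})$, and $p_\tau\le p_c/2$ for small $\tau$. The threshold is coarse.

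\smallskip\noindent
\underline{Case 2}: $\mathcal M$ halts.
\begin{enumerate}
\item[$(*)_1$] If $\nu=(\log n)^{-3}$, then whp the program does not accept.
\end{enumerate}
[Why? Whp there is no hub. Put $k=\lceil\log N\rceil$. Suppose that, for some $x$, at least $k$ facts $\sy{In}(x,y)$ are derived. Let
the first $k$ of them be derived for $y_1,\dots,y_k$, in this order. For each $j$, either $\sy T(x,y_j)$ holds, or $\sy E(y_i,y_j)$ and
$\sy F(y_{i'},y_j)$ hold for some $i,i'<j$. The expected number of such sequences is at most $N\cdot(O(\mu k^2))^k=o(1)$. So whp
$\sy{In}$ has at most $N^{1/100+o(1)}$ pairs, and $\sy{Big}$ fails.]
\begin{enumerate}
\item[$(*)_2$] If $\nu=1/\log\log n$, then whp the program accepts.
\end{enumerate}
[Why? The counters of $\mathcal M$ stay below some constant $r$. Consider two disjoint $\sy T$-paths of length $r$ leaving starts,
together with two further elements certifying these starts. Every non-empty subconfiguration has $N^{\Omega(1)}$ expected copies. So by
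the second moment method, whp the configuration occurs, and then $\sy{Halt}$ holds.

Now put $k=\lceil\sqrt{\log N}\,\rceil$. The starts independently have at least $k$ $\sy T$-successors, each with probability at least
$(\Omega(\mu/k))^k=N^{-o(1)}$. So whp some start $x$ has a set $Y$ of $k$ successors. Let $D$ be the set of elements outside
$Y\cup\{x\}$ with an $\sy F$-predecessor in $Y$. Whp $|D|=\Theta(kNp_{\sy F})=N^{1/3+o(1)}$, and so
$|D|p_{\sy E}=\Theta(k\mu)\to\infty$. Fix $y\in Y$ and apply \ref{z2}(4) to $\sy E$ on $D\cup\{y\}$. Whp $y$ reaches at least $|D|/2$
elements $y'$ there. All of them satisfy $\sy{In}(x,y')$, so whp $\sy{Big}$ holds.]

Hence $p_c=n^{-1/\rho+o(1)}$ and $p_c=o(n^{-1/\rho})$. By \ref{z2}(1) and \ref{z3}, the threshold is sharp.

\smallskip
In both cases $\rho(H)=\rho$, by \ref{z2}(1). Take a three-element structure whose only input facts, besides those of $\sy U$, are
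$\sy A(x,y)$ and $\sy A(y,x)$ for one pair $x,y$. It is admissible and accepted. So \ref{b9}(2) gives a witness of density $\rho(H)$.
\end{proof}

\begin{conclusion}\label{c8}
1) Some connected $H$ has a coarse threshold, although no witness has density $\rho(H)$.

\noindent
2) Some connected $H$ has a sharp threshold, although a witness has density $\rho(H)$.

\noindent
3) It is undecidable whether a given connected graph has a sharp threshold.

So $\boxplus_3$ holds, and the answer to {\rm(Q2)} is no.
\end{conclusion}

\begin{proof}
Part (1) is \ref{c5}. For (2), use \ref{c7} with a machine which halts. For (3), use \ref{c7} again: the graph $H_{\Pi_{\mathcal M}}$ is
computable from $\mathcal M$, and halting is undecidable for two-counter machines \cite{Mi}.
\end{proof}

\begin{remark}
1) Since $q$ may be any large prime, \ref{c4} shows that the exponent in $\boxplus_1$ is attained for infinitely many rational $\rho$. We
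do not claim that it is attained for every rational value of $\rho(H)$.

\noindent
2) We leave open whether, for rational $\rho$, the factor $(\log n)^{1/a+o(1)}$ in $\boxplus_1$ can always be replaced by
$O((\log n/\log\log n)^{1/a})$.
\end{remark}

\end{document}
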